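# Coorbit discretization without oscillation conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discretization theorem of Kempka, Schäfer and Ullrich samples a continuous frame to give frames and atomic decompositions of its coorbit spaces, provided an oscillation kernel is small. We find the exact smallness threshold and then dispense with the oscillation kernel. Our main result concerns bounded frames with Schur-class kernel. From every partition of the index space into sets of small measure one can select one point per set to obtain a Banach frame and an atomic decomposition of the $L_p$-coorbits, simultaneously for all $p$ in a given compact subinterval of $(1,\infty)$. Weights are allowed. This extends the Freeman–Speegle theorem from Hilbert spaces to coorbit spaces. The result fails for $p=1,\infty$, and the sampling density must grow exponentially with $p$. For general quasi-Banach coorbits we remove the oscillation condition by adapting the partition to the frame.

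## 1. Introduction

### 1.1 Setting

We follow [KSU]. Let $X$ be a $\sigma$-compact, locally compact Hausdorff space with a Radon measure $\mu$ of full support. Let $(\varphi_x)_{x\in X}$ be a continuous Parseval frame of a separable Hilbert space $\mathcal H\ne\{0\}$. Put
$$Vf(x)=\langle f,\varphi_x\rangle,\qquad R(x,y)=\langle\varphi_y,\varphi_x\rangle .$$
Let $\nu\ge1$ be a locally integrable weight and $m(x,y)=\max\{\nu(x)/\nu(y),\nu(y)/\nu(x)\}$. The space $L_p^w$ has norm $\|wF\|_p$.

Let $Y$ be a solid quasi-Banach function space on $X$ that contains the indicators of compact sets, with quasi-norm constant $C_Y$. For a kernel $K$ put
$$\|K\|_{\mathcal A_m}=\max\Big\{\operatorname*{ess\,sup}_x\int|K|m\,d\mu(y),\ \operatorname*{ess\,sup}_y\int|K|m\,d\mu(x)\Big\},$$
and $\|K\|_{\mathcal B}=\max\{\|K\|_{\mathcal A_m},\|K\|_{Y\to Y}\}$.

*Property $F(\nu,Y)$* means that $\|\varphi_x\|\lesssim\nu(x)$, $\|R\|_{\mathcal B}<\infty$ and $R(Y)\hookrightarrow L_\infty^{1/\nu}$. It is the hypothesis under which coorbits are defined. Let $\mathcal H_1=\{f\in\mathcal H:Vf\in L_1^\nu\}$, let $\mathcal H_\infty$ be its anti-dual, and put
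$$\operatorname{Co}Y=\{f\in\mathcal H_\infty:Vf\in Y\},\qquad \|f\|_{\operatorname{Co}Y}=\|Vf\|_Y.$$

An *admissible covering* $\mathcal U=(U_i)$ is a locally finite covering by relatively compact measurable sets with nonempty interior, each meeting boundedly many others. A *partition* is a countable family of disjoint, relatively compact sets of positive measure that covers almost all of $X$. In either case put $\mu_i=\mu(U_i)$ and
$$\|\lambda\|_{Y^\flat}=\Big\|\sum|\lambda_i|\chi_{U_i}\Big\|_Y,\qquad \|\lambda\|_{Y^\natural}=\|(\lambda_i/\mu_i)\|_{Y^\flat}.$$

Given $x_i\in U_i$, write $\varphi_i=\varphi_{x_i}$. One seeks a family $(\psi_i)\subset\mathcal H_1\cap\operatorname{Co}Y$ with two properties.

**(Fr)** An element $f\in\mathcal H_\infty$ lies in $\operatorname{Co}Y$ if and only if $(\langle f,\varphi_i\rangle)\in Y^\flat$, with equivalent quasi-norms. The map $\lambda\mapsto\sum\lambda_i\psi_i$ is bounded from $Y^\flat$ to $\operatorname{Co}Y$, and $f=\sum\langle f,\varphi_i\rangle\psi_i$ on $\operatorname{Co}Y$.

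**(At)** The same holds with $\varphi_i$ and $\psi_i$ interchanged and $Y^\natural$ in place of $Y^\flat$.

The series are to converge unconditionally in the weak* topology of $\mathcal H_\infty$, and in $\operatorname{Co}Y$ if finite sequences are dense in $Y^\flat$.

### 1.2 Previous results

For an admissible covering and a measurable unimodular function $\Gamma$, put
$$\operatorname{osc}(x,y)=\sup_{z\in Q_y}|R(x,y)-\Gamma(y,z)R(x,z)|,\qquad Q_y=\bigcup_{U_i\ni y}U_i.$$
*Property $D(\delta,\nu,Y)$* means that $F(\nu,Y)$ holds, $\||R|\|_{\mathcal B}<\infty$, and both $\operatorname{osc}$ and its transpose have $\mathcal B$-norm less than $\delta$. The main theorem of [KSU, Theorem 2.48] gives (Fr) and (At), for all choices $x_i\in U_i$, under $D(\delta,\nu,Y)$ with
$$\delta\big((1+C_Y)\||R|\|_{\mathcal B}+\delta C_Y\big)C_Y\le1. \tag{1.1}$$

It extends work of Feichtinger and Gröchenig [FG, G], Fornasier and Rauhut [FR], and Rauhut and Ullrich [RU]. The other versions for general continuous frames known to me, such as [HB] and [HV], also assume small oscillation.

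Without regularity assumptions, two kinds of result are known.

- Freeman and Speegle [FS], using [MSS], proved that every bounded continuous frame can be sampled to give a frame of $\mathcal H$. Bownik [B] obtained nearly tight frames. These results concern only $\mathcal H=\operatorname{Co}L_2$.
- Dai and Kosov [DK] proved linear-size sampling inequalities in $L_p$, $0<p\le2$, for finite-dimensional spaces satisfying a Nikolskii inequality. Their theorem gives norm equivalences, but no bounded linear reconstruction in $L_p$ for $p\neq2$.

### 1.3 New results

**Theorem A (sharp threshold).** *In [KSU, Theorem 2.48], condition (1.1) can be replaced by $\delta\le1$. It cannot be replaced by $\delta\le\delta_0$ for any $\delta_0>1$.*

Condition (1.1) forces $\delta\le\sqrt2-1$ and degenerates as $\||R|\|_{\mathcal B}$ or $C_Y$ grows. The remaining theorems have no oscillation hypothesis.

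**Theorem B (general quasi-Banach coorbits).** *Assume $F(\nu,Y)$ and $Y\hookrightarrow L_1^{\rm loc}$. There is a partition for which (Fr) holds for every choice $x_i\in U_i$. One can have (At) as well, with the same $\psi_i$, provided that*

**(T)** *almost all $\varphi_x$ lie in a countable union of compact convex subsets of $\operatorname{Co}Y$.*

*If $\operatorname{Co}Y$ is a separable Banach space, (T) is equivalent to $\varphi_x\in\operatorname{Co}Y$ a.e., and it is also necessary for this conclusion.*

The partition in Theorem B may be very fine and need not be locally finite. In our main result the partition is prescribed, and only the measures of its cells matter.

**Theorem C (main theorem).** *There is an absolute constant $C$ with the following property. Assume*
$$\|R\|_{\mathcal A_m}\le\Lambda,\qquad |R|\,m\le\kappa .$$
*Let $2\le P<\infty$ and $0<\varepsilon<1$. Let $(U_i)$ be any partition with*
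$$\mu_i\le\delta:=\frac1\kappa\Big(\frac{\varepsilon}{CP^2\Lambda^2}\Big)^{2P}. \tag{1.2}$$
*Then there are points $x_i\in U_i$ such that the following holds simultaneously for all $p\in[P',P]$ and $w=\nu^\alpha$, $|\alpha|\le1$. Write $B=\operatorname{Co}L_p^w$ and $\|\lambda\|_\ell^p=\sum\mu_i|w(x_i)\lambda_i|^p$.*

1. *The maps $f\mapsto(\langle f,\varphi_i\rangle)$ from $B$ to $\ell$ and $\lambda\mapsto\sum\mu_i\lambda_i\varphi_i$ from $\ell$ to $B$ have norm at most $6P\Lambda$.*
2. *The operator $Sf=\sum\mu_i\langle f,\varphi_i\rangle\varphi_i$ satisfies $\|S-I\|_{B\to B}\le\varepsilon$.*
3. *For $\psi_i=\mu_iS^{-1}\varphi_i$, the map $\lambda\mapsto\sum\lambda_i\psi_i$ is bounded from $\ell$ to $B$. For $f\in B$,*
$$\|f\|_B\asymp\|(\langle f,\varphi_i\rangle)\|_\ell\asymp\|(\mu_i^{-1}\langle f,\psi_i\rangle)\|_\ell,\qquad f=\sum\langle f,\varphi_i\rangle\psi_i=\sum\langle f,\psi_i\rangle\varphi_i .$$
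*Here $\langle f,\psi_i\rangle=\int Vf\,\overline{V\psi_i}\,d\mu$, and the series converge unconditionally in $B$.*

For $\nu=1$, the condition $\kappa<\infty$ just says that the frame is bounded. If $m$ is uniformly bounded on the sets $U_i\times U_i$, then $\ell=(L_p^w)^\flat$.

The proof uses no topology on $X$. Passing to $X\times[0,1]$ therefore handles atoms and large cells: for *any* partition, $\lceil\mu_i/\delta\rceil$ points in each $U_i$ suffice, with repetitions allowed. Cells of equal measure in $X\times[0,1]$ give an unweighted sampled frame, as in [FS].

**Theorem D (sharpness).** *For each $b\ge1$ there is a continuous Parseval frame with $\nu=1$, $\|R\|_{\mathcal A_1}\le36b$ and $|R|\le2b^2$, together with a partition $(\Omega_v)$ into sets of measure one, with the following property. If $Z\subset X$ has at most $n$ points in each $\Omega_v$, then some nonzero $f\in\mathcal H_\infty$ satisfies $Vf|_Z=0$. This $f$ lies in $\operatorname{Co}L_p$ whenever $1\le p<\infty$ and $b^p>2n$. In particular, no Bessel subfamily of the frame is complete in $\mathcal H_1$.*

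Thus Theorem C is false for $p=1,\infty$, it cannot include the membership test for arbitrary $f\in\mathcal H_\infty$, and Theorem B admits no density bound. Theorem C also cannot be obtained by verifying $D(\delta,\nu,Y)$, which always yields the endpoints.

For this frame, with $\Lambda=36b$ and $p\ge2$, at least $(\Lambda/36)^p/2$ points per cell are needed. By Theorem C, $(C'p\Lambda)^{4p+2}$ points suffice. For large $\Lambda\ge p$, both bounds are $\Lambda^{\Theta(p)}$.

Theorem C uses a recent signing theorem of Akbas and Sra, stated in Section 3. The other three theorems do not.

## 2. Proofs of Theorems A and B

Assume $F(\nu,Y)$. We use the following facts from [KSU, 2.11, 2.14, 2.17, 2.18, 2.22, 2.31, 2.32].

**(F1)** We have $\mathcal H_1\hookrightarrow\mathcal H\hookrightarrow\mathcal H_\infty=\operatorname{Co}L_\infty^{1/\nu}$, and $\langle f,h\rangle=\int Vf\,\overline{Vh}\,d\mu$ on $\mathcal H_\infty\times\mathcal H_1$. Off a null set, $x\mapsto\varphi_x$ is a Bochner measurable map into $\mathcal H_1$.

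**(F2)** For $Z=Y,\ L_1^\nu,\ L_\infty^{1/\nu}$, the space $\operatorname{Co}Z$ is complete and embeds continuously in $\mathcal H_\infty$. For $F\in Z$, the integral $RF$ converges absolutely a.e. The identity $VV^*=R$ determines a bounded map $V^*:Z\to\operatorname{Co}Z$, and $V^*V=I$. On the last two spaces, $V^*F$ is the weak integral $\int F(y)\varphi_y\,d\mu(y)$.

**(F3)** Let $J$ be a bounded linear map from $Y^\flat$ or $Y^\natural$ to $\operatorname{Co}Y$ such that $VJ\lambda=\sum\lambda_iVh_i$, with absolute convergence a.e. Then $J\lambda=\sum\lambda_ih_i$ in the senses required in Section 1.1. Indeed, the partial sums are bounded in $\mathcal H_\infty$ by solidity, so [KSU, 2.22 and 2.11] apply.

### 2.1 A criterion

Let $(U_i)$ be an admissible covering or a partition, and let $x_i\in U_i$ with $\varphi_i\in\mathcal H_1$. Choose disjoint measurable sets $W_i\subset U_i$ covering almost all of $X$, and a measurable unimodular function $\gamma$. For $y\in W_i$ put
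$$\Delta_y=\gamma(y)\varphi_i-\varphi_y,\qquad E(x,y)=V\Delta_y(x),\qquad E^*(y,x)=\overline{E(x,y)}.$$

**Lemma 1.** *Suppose that, for some $c<1$:*

- *(a) $\int|E(x,y)|\nu(x)\,d\mu(x)\le c\nu(y)$ and $\int|E(x,y)|\nu(y)\,d\mu(y)\le c\nu(x)$ a.e.;*
- *(b) $\|E^*F\|_Y\le c\|F\|_Y$ for $F\in Y\cap L_\infty^{1/\nu}$;*
- *(c) $\|(\sup_{U_i}|Vf|)_i\|_{Y^\flat}\lesssim\|f\|_{\operatorname{Co}Y}$.*

*Then (Fr) holds. Property (At) holds with the same $\psi_i$ if, in addition:*

- *(d) $\|EF\|_Y\le c\|F\|_Y$ for $F\in Y$;*
- *(e) $\lambda\mapsto\sum\lambda_i\varphi_i$ is bounded from $Y^\natural$ to $\operatorname{Co}Y$, with the required convergence.*

*Proof.* Put $T=I+V^*EV$ and $T'=I+V^*E^*V$. Such one-sided operators go back to [G], where the threshold $1$ appears for atomic decompositions on groups.

Each column of $E$ is a voice transform, so $RE=E$ and $E^*R=E^*$ on $L_1^\nu$ and $L_\infty^{1/\nu}$. Condition (a) justifies the use of Fubini's theorem here. Hence
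$$(V^*EV)^n=V^*E^nV,\qquad (V^*E^*V)^n=V^*(E^*)^nV.$$
The norm of $V^*$ thus enters each power only once. Series with geometrically decaying terms converge in quasi-Banach spaces, by the Aoki–Rolewicz theorem. So Neumann series invert $T$ and $T'$ on $\mathcal H_1$ and $\mathcal H_\infty$ by (a). They invert $T'$ on $\operatorname{Co}Y$ by (b), and $T$ on $\operatorname{Co}Y$ under (d).

For $f\in\mathcal H_\infty$ and $h\in\mathcal H_1$, Fubini's theorem gives
$$\langle T'f,h\rangle=\langle f,Th\rangle,\qquad\langle Tf,h\rangle=\langle f,T'h\rangle.$$
In particular, $(T')^{-1}$ is weak* continuous.

Let $g_i=V^*(\bar\gamma\chi_{W_i})\in\mathcal H_1\cap\operatorname{Co}Y$. By (F1), $E^*Vf(y)=\langle f,\Delta_y\rangle$. Thus $Vf+E^*Vf=\bar\gamma\langle f,\varphi_i\rangle$ on $W_i$, and
$$\langle T'f,h\rangle=\int(Vf+E^*Vf)\overline{Vh}=\sum\langle f,\varphi_i\rangle\langle g_i,h\rangle,$$
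$$\langle Tf,h\rangle=\int Vf\,\overline{(Vh+E^*Vh)}=\sum\langle f,g_i\rangle\langle\varphi_i,h\rangle .$$
Both sums converge absolutely. Put $\psi_i=(T')^{-1}g_i\in\mathcal H_1\cap\operatorname{Co}Y$. Then $\langle f,\psi_i\rangle=\langle T^{-1}f,g_i\rangle$, and
$$f=\sum\langle f,\varphi_i\rangle\psi_i=\sum\langle f,\psi_i\rangle\varphi_i\qquad(f\in\mathcal H_\infty), \tag{2.1}$$
with unconditional weak* convergence.

For $\lambda\in Y^\flat$, (F3) gives $\sum\lambda_ig_i=V^*(\bar\gamma\sum\lambda_i\chi_{W_i})$. Applying $(T')^{-1}$ shows that synthesis with $(\psi_i)$ is bounded. Together with (c) and (2.1), this proves (Fr).

Finally, $|\langle f,\psi_i\rangle|\le\mu_i\sup_{U_i}|VT^{-1}f|$. By (c) and (d), analysis with $(\psi_i)$ is bounded from $\operatorname{Co}Y$ to $Y^\natural$. With (e) and (2.1), this proves (At). ∎

### 2.2 Proof of Theorem A

Assume $D(1,\nu,Y)$. By [KSU, 2.44, 2.46], the kernel $M_{\mathcal U}(x,y)=\sup_{z\in Q_y}|R(x,z)|$ and its transpose are bounded on $Y$ and $L_1^\nu$. By [KSU, 2.36, 2.39, 2.40], this boundedness gives (c), (e), and $\varphi_x\in\mathcal H_1$ for all $x$. None of these results uses (1.1).

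Take $\gamma(y)=\Gamma(y,x_i)$ on $W_i$. Then $|E|\le\operatorname{osc}$, which gives (a), (b) and (d). Lemma 1 applies.

For sharpness, let $X=\{0,1\}$, $\mu\{1\}=1$, $\mu\{0\}=s$, $\mathcal H=\mathbb C$ and $\varphi_x=x$. Take $\nu=\Gamma=1$, $Y=L_2$ and the covering $\{X\}$. Then $\operatorname{osc}(x,y)=x$, so $D(\delta,1,L_2)$ holds for every $\delta>1+s$. But the point $0$ yields only the zero vector. ∎

### 2.3 Proof of Theorem B

Cover almost all of $X$ by disjoint, relatively compact measurable sets $X_n$, each with $\varphi(X_n)$ separable in $\mathcal H_1$. Given $t_n>0$, split $X_n$ into countably many measurable sets whose images have $\mathcal H_1$-diameter at most $t_n$. Discarding null sets gives a partition $(U_i)$.

Take any $x_i\in U_i$, $W_i=U_i$ and $\gamma=1$. Then
$$\|\Delta_y\|_{\mathcal H_1}\le e(y),\qquad e=\sum t_n\chi_{X_n}.$$
By choosing the $t_n$ small, we can make $\|e\|_\infty+\|e\|_{L_1^\nu}+\|e\|_Y$ as small as we wish. With constants independent of the $t_n$,
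$$|E(x,y)|\lesssim\nu(x)e(y),\qquad |E^*F(y)|=|\langle V^*F,\Delta_y\rangle|\lesssim e(y)\|F\|_Y$$
for $F\in Y\cap L_\infty^{1/\nu}$. The first integral in (a) is $\|\Delta_y\|_{\mathcal H_1}$. So (a) and (b) hold. Condition (c) follows from
$$\sup_{U_i}|Vf|\le|Vf(y)|+e(y)\|f\|_{\mathcal H_\infty}\qquad(y\in U_i).$$
This proves (Fr).

Under (T), choose the $X_n$ so that also $\varphi(X_n)\subset Q_n$, with $Q_n$ compact and convex in $\operatorname{Co}Y$. The set $Q_n^\#=(Q_n-Q_n)+\mathrm i(Q_n-Q_n)$ is compact and convex, and it contains $\zeta\Delta_y$ for $y\in X_n$ and $|\zeta|\le1$. By compactness, the topologies of $\operatorname{Co}Y$ and $\mathcal H_\infty$ agree on it. Therefore
$$\eta_n(t)=\sup\{\|h\|_{\operatorname{Co}Y}:h\in Q_n^\#,\ \|h\|_{\mathcal H_\infty}\le t\}\longrightarrow0\qquad(t\to0).$$

For $F\in Y$, let $D_nF=\int_{X_n}F(y)\Delta_y\,d\mu(y)$, a Bochner integral in $\mathcal H_1$. Closed convex subsets of $\mathcal H_\infty$ are stable under averaging. So, if $c_0$ is the norm of $\mathcal H_1\hookrightarrow\mathcal H_\infty$,
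$$\|D_nF\|_{\operatorname{Co}Y}\le\eta_n(c_0t_n)\|F\|_{L_1(X_n)}.$$
Since $Y\hookrightarrow L_1^{\rm loc}$, we can choose the $t_n$ so small that $D=\sum D_n$ converges in operator quasi-norm, $\|D\|_{Y\to\operatorname{Co}Y}\le\frac12$, and $\int e|F|\le\|F\|_Y$. Then $EF$ converges absolutely and equals $VDF$. This gives (d).

For $\lambda\in Y^\natural$, put $F=\sum\lambda_i\mu_i^{-1}\chi_{U_i}$. Then
$$\sum\lambda_iV\varphi_i=RF+EF=V(V^*F+DF),$$
with absolute convergence a.e. So (F3) gives (e), and (At) follows.

Conversely, (At) for all choices of points forces $\varphi_x\in\operatorname{Co}Y$ a.e. Part (i) of the next lemma completes the proof. ∎

**Lemma 2.** *Each of the following implies (T).*

- *(i) Almost all $\varphi_x$ lie in a separable Banach space $B_0\hookrightarrow\operatorname{Co}Y$.*
- *(ii) The weight $\nu$ is locally bounded, and for every compact $K$ the function $M_K=\sup_{y\in K}|R(\cdot,y)|$ is a limit in $Y$ of compactly supported functions.*

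*Proof.* (i) Off a null set, $\varphi$ is Borel into $\mathcal H_\infty$, hence into $B_0$ by the Lusin–Souslin theorem. Push forward a finite measure equivalent to $\mu$. By tightness, the image is concentrated on countably many compact subsets of $B_0$. Their closed convex hulls are compact.

(ii) The same argument in $\mathcal H$ puts almost all $\varphi_x$ in countably many compact convex sets $Q\subset\mathcal H$. The set $Q'=\{f\in Q:|Vf|\le M_K\}$ is compact and convex in $\mathcal H$ and contains $Q\cap\varphi(K)$. For $f,g\in Q'$ and compact $K'$,
$$\|V(f-g)\|_Y\lesssim\|f-g\|_{\mathcal H}\|\nu\chi_{K'}\|_Y+\|M_K\chi_{X\setminus K'}\|_Y.$$
The last term can be made arbitrarily small. So the inclusion $Q'\to\operatorname{Co}Y$ is continuous, and $Q'$ is compact there. ∎

## 3. A selection theorem

We use the following result of Akbas and Sra [AS, Theorem 1.1 and the variance–Frobenius criterion in Section 3], which builds on [GFL].

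**Signing theorem.** *There is an absolute constant $C_1\ge1$ such that any Hermitian matrices $B_1,\dots,B_N$ of the same size admit signs $\epsilon_j$ with*
$$\Big\|\sum\epsilon_jB_j\Big\|\le C_1\Big(\Big\|\sum B_j^2\Big\|+\max_j\operatorname{tr}B_j^2\Big)^{1/2}.$$

It is stated there for real symmetric matrices. Realification preserves operator norms and doubles traces, which gives the complex case. It also applies to finite-rank self-adjoint operators, by restriction to the span of their ranges.

We select points by repeated halving, as in [FS, B, DK]. The new difficulty is boundedness on $L_p$. Schur's test would require a bound on the sampled kernel sum at every point of $X$. We instead impose one moment constraint for each surviving sample point, so the number of constraints halves along with the sample.

**Proposition 3.** *There is an absolute constant $C_0\ge1$ with the following property. Let $U_1,U_2,\dots$ be finitely or countably many disjoint sets with $\delta/2<\mu_i\le\delta$ and union $X'$. Let $k:X'\times X\to[0,\kappa]$ be measurable, and write $k_x=k(x,\cdot)$. Let $x\mapsto u_x$ be a measurable map into a separable Hilbert space with $\|u_x\|^2\le\kappa$. Assume*
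$$\int k_x\,d\mu\le1\ \ (x\in X'),\qquad \bar\sigma:=\int_{X'}k_x\,d\mu(x)\le1\ \text{a.e.},\qquad \bar\Theta:=\int_{X'}u_xu_x^*\,d\mu\preceq I.$$
*Put $\tau=\kappa\delta$, and suppose $r\ge2$ and $C_0r\tau^{1/r}\le1$. Then there are $x_i\in U_i$ such that $\Theta=\sum\mu_iu_{x_i}u_{x_i}^*$ and $\sigma=\sum\mu_ik_{x_i}$ satisfy*
$$\|\Theta-\bar\Theta\|\le C_0\sqrt\tau,\qquad \sup_i\int(\sigma-\bar\sigma)_+^r\,k_{x_i}\,d\mu\le(C_0r)^r\tau. \tag{3.1}$$

*Proof.* Put $C_2=4C_1$ and $C_0=3C_2$. For $a\in X'$ write $\|F\|_{r,a}=(\int|F|^rk_a\,d\mu)^{1/r}$.

A *configuration* $Z$ consists of finite lists $Z_i$ of points of $U_i$, for finitely many $i$. An entry $z$ of $Z_i$ has weight $c_z=\mu_i/|Z_i|$. Put
$$\Theta_Z=\sum_zc_zu_zu_z^*,\qquad\sigma_Z=\sum_zc_zk_z.$$

**Step 1: a fine initial sample.** For each $i$ there is a list $Z_i^0$, of length a power of two, such that
$$\Big\|\Theta_{Z_i^0}-\int_{U_i}u_xu_x^*\,d\mu\Big\|+\sup_a\Big\|\sigma_{Z_i^0}-\int_{U_i}k_x\,d\mu(x)\Big\|_{r,a}\le\frac{\sqrt\tau}{10}\,2^{-i}. \tag{3.2}$$
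Indeed, take $N$ independent uniform points in $U_i$. The first difference has expected squared Hilbert–Schmidt norm at most $\tau^2/N$. The second difference $F$ satisfies $\mathbb E\|F\|_2^2\le\delta^2\kappa/N$. Also $|F|\le\tau\le1$, so $\|F\|_{r,a}^r\le\kappa\|F\|_2^2$ for all $a$. Take $N$ large.

We also prepare a tail bound for Step 4. Let $(f_l)_{l\ge1}$ be an orthonormal basis and $g(x)=\sum_l2^{-l}|\langle f_l,u_x\rangle|^2$. By (3.2), $\sum_i\sum_{z\in Z_i^0}c_zg(z)\le2$. Choose $0<\omega_i\uparrow\infty$ such that
$$\Xi_0:=\sum_i\omega_i\sum_{z\in Z_i^0}c_zg(z)<\infty.$$
Write $\Xi(Z)$ for the corresponding sum over a configuration $Z$.

**Step 2: one halving.** Suppose all lists of $Z$ have length $2^n$, $n\ge1$, and
$$\|\Theta_Z\|\le2,\qquad\|\sigma_Z\|_{r,a}\le2\quad\text{for every entry }a\text{ of }Z. \tag{3.3}$$
Put $c=2^{-n}\delta$ and $t=\kappa c=2^{-n}\tau$. All weights lie in $(c/2,c]$. Pair the entries within each list. For a pair $j=(z,z')$ with common weight $c_j$, put
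$$B_j^0=c_j(u_zu_z^*-u_{z'}u_{z'}^*),\qquad d_j=c_j(k_z-k_{z'}).$$
Then $(B_j^0)^2\preceq2tc_j(u_zu_z^*+u_{z'}u_{z'}^*)$. Hence
$$\Big\|\sum_j(B_j^0)^2\Big\|\le4t,\qquad\operatorname{tr}(B_j^0)^2\le4t^2\le4t.$$

For each entry $a$ of $Z$, let $v_j^a$ be the function $2^{-r/2}d_j$, regarded as a vector of the Hilbert space $L_2(\sigma_Z^{r-2}k_a\,d\mu)$. We have
$$d_j^2\le tc_j(k_z+k_{z'}),\qquad\sum_ak_a\le\frac2c\,\sigma_Z,\qquad\int\sigma_Z^{r-1}k_a\,d\mu\le2^{r-1}.$$
The last bound follows from (3.3) and $\int k_a\le1$. Consequently,
$$\sum_j\|v_j^a\|^2\le2^{-r}t\int\sigma_Z^{r-1}k_a\,d\mu\le t/2,$$
$$\sum_a\|v_j^a\|^2\le2^{-r}\cdot2t\int\sigma_Z^{r-1}(k_z+k_{z'})\,d\mu\le2t.$$

Form the block diagonal finite-rank operators
$$B_j=B_j^0\oplus\bigoplus_a\begin{pmatrix}0&(v_j^a)^*\\v_j^a&0\end{pmatrix}.$$
The square of the $a$-block has norm $\|v_j^a\|^2$ and trace $2\|v_j^a\|^2$. Thus $\|\sum B_j^2\|\le4t$ and $\operatorname{tr}B_j^2\le8t$. The signing theorem gives signs with $\|\sum\epsilon_jB_j\|\le C_2\sqrt t$.

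Keep $z$ if $\epsilon_j=1$ and $z'$ otherwise, and call the result $Z'$. The configurations given by $\epsilon$ and $-\epsilon$ have $\Xi$-values that average to $\Xi(Z)$. So we may assume $\Xi(Z')\le\Xi(Z)$. The first block gives
$$\|\Theta_{Z'}-\Theta_Z\|\le C_2\sqrt t. \tag{3.4}$$
The function $D=\sigma_{Z'}-\sigma_Z=\sum\epsilon_jd_j$ satisfies $|D|\le\sigma_Z$. So the $a$-block gives
$$\int|D|^rk_a\,d\mu\le\int D^2\sigma_Z^{r-2}k_a\,d\mu=2^r\Big\|\sum_j\epsilon_jv_j^a\Big\|^2\le2^rC_2^2t.$$
Therefore
$$\|\sigma_{Z'}-\sigma_Z\|_{r,a}\le2C_2t^{1/r}\quad\text{for every entry }a\text{ of }Z. \tag{3.5}$$

**Step 3: finitely many cells.** Fix $N$. Let $\bar\Theta_N$ and $\bar\sigma_N$ be the integrals over $U_1\cup\dots\cup U_N$. Repeat the lists $Z_1^0,\dots,Z_N^0$ until they have equal length, and then halve until one point per cell remains.

Every surviving entry $a$ was present at all earlier stages. Sum (3.2), (3.4) and (3.5), using $\sum_{n\ge1}2^{-n/2}<2.5$ and $\sum_{n\ge1}2^{-n/r}\le r/\ln2$. At every stage this gives
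$$\|\Theta_Z-\bar\Theta_N\|\le C_0\sqrt\tau\le1,\qquad\|\sigma_Z-\bar\sigma_N\|_{r,a}\le C_0r\tau^{1/r}\le1. \tag{3.6}$$
These bounds imply (3.3), so the induction continues to the end. We obtain points $x_i^N\in Z_i^0$, $i\le N$, satisfying (3.6) and $\sum_{i\le N}\omega_i\mu_ig(x_i^N)\le\Xi_0$.

**Step 4: infinitely many cells.** Each $Z_i^0$ is finite. Along a diagonal subsequence, each $x_i^N$ is therefore eventually constant, say equal to $x_i$.

If $f$ is a finite linear combination of the $f_l$, then $|\langle f,u_x\rangle|^2\le C_fg(x)$. Hence
$$\sum_{M<i\le N}\mu_i|\langle f,u_{x_i^N}\rangle|^2\le C_f\Xi_0/\omega_M,$$
uniformly in $N$. The first bound in (3.6) thus passes to the limit as a bound on quadratic forms on a dense subspace. This proves the first part of (3.1).

For fixed $M$ and large $N$ in the subsequence,
$$\sum_{i\le M}\mu_ik_{x_i}-\bar\sigma\le\sum_{i\le N}\mu_ik_{x_i^N}-\bar\sigma_N.$$
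The second part of (3.1) follows from (3.6) and monotone convergence in $M$. ∎

## 4. Proof of Theorem C

Since $R$ is a nonzero projection on $L_2$, we have $\Lambda\ge1$. Put $k=|R|m/\Lambda$, a symmetric kernel bounded by $\kappa$. Remove a null set from the cells so that $\int k_x\,d\mu\le1$ at all their points. At such points, $\varphi_x\in\mathcal H_1$ and $\langle f,\varphi_x\rangle=\int R(x,y)Vf(y)\,d\mu(y)$ for $f\in\mathcal H_\infty$.

We have $w(x)/w(y)\le m(x,y)$. By Schur's test and Hölder's inequality, $R$ is a bounded projection on $L_p^w$ that maps boundedly into $L_\infty^w\subset L_\infty^{1/\nu}$. So $F(\nu,L_p^w)$ holds and $B$ is defined.

Take $C=37C_0$, $q=2P$, $r=q-1$ and $\tau=\kappa\delta$. By (1.2),
$$C_0r\tau^{1/r}\le2C_0P\tau^{1/(2P)}\le1.$$

**Step 1: choice of the points.** Define
$$a_x(y)=\frac{\nu(y)}{\nu(x)}R(y,x),\qquad b_x(y)=\frac{\nu(x)}{\nu(y)}R(y,x),\qquad u_x=\frac{(a_x,b_x)}{\sqrt2\,\Lambda}\in L_2\oplus L_2.$$
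These functions are measurable for one countably generated $\sigma$-algebra, so $u$ takes values in a separable subspace. Since $|a_x|,|b_x|\le\Lambda k_x$, we have $\|u_x\|^2\le\kappa$. Schur's test gives $\int u_xu_x^*\,d\mu\preceq I$.

Apply Proposition 3 separately to each class
$$I_n=\{i:2^{-n-1}\delta<\mu_i\le2^{-n}\delta\},\qquad n\ge0.$$
With a subscript $n$ for the objects of that class, we obtain points $x_i\in U_i$ such that
$$\|\Theta_n-\bar\Theta_n\|\le C_0\sqrt{2^{-n}\tau},\qquad\int(\sigma_n-\bar\sigma_n)_+^r\,k_{x_i}\,d\mu\le2^{-n}\quad(i\in I_n). \tag{4.1}$$
In particular, $\sigma_n$ is finite a.e. Also $\sum_n\bar\sigma_n\le1$ a.e.

**Step 2: boundedness.** Give the index $i$ mass $\mu_i$, and let $\ell_s$ denote the corresponding sequence spaces. Consider the positive operator $L\lambda=\sum\mu_i\lambda_ik_{x_i}$. Put $\beta_n=(\sigma_n-\bar\sigma_n)_+/\sigma_n\in[0,1]$, with $0/0=0$. Split $L=L'+\sum_nL_n$, where
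$$L'\lambda=\sum_n(1-\beta_n)\sum_{i\in I_n}\mu_i\lambda_ik_{x_i},\qquad L_n\lambda=\beta_n\sum_{i\in I_n}\mu_i\lambda_ik_{x_i}.$$

We have $L'\mathbf 1=\sum_n\min(\sigma_n,\bar\sigma_n)\le1$ and $\int k_{x_i}\le1$. By Schur's test, $\|L'\|_{\ell_q\to L_q}\le1$. By Hölder's inequality,
$$|L_n\lambda|^q\le(\sigma_n-\bar\sigma_n)_+^{q-1}\sum_{i\in I_n}\mu_i|\lambda_i|^qk_{x_i}.$$
Integrating and using (4.1) gives $\|L_n\|_{\ell_q\to L_q}\le2^{-n/q}$. Thus
$$\|L\|_{\ell_q\to L_q}\le1+(1-2^{-1/q})^{-1}\le3q=6P.$$
Since $\|L\|_{\ell_1\to L_1}\le1$, the bound $6P$ holds for every exponent in $[1,q]$.

Define
$$(AF)_i=\int R(x_i,y)F(y)\,d\mu(y),\qquad A^*\lambda=\sum\mu_i\lambda_iR(\cdot,x_i).$$
After conjugation by $w$, the kernel of $A^*$ is dominated by that of $\Lambda L$, and the kernel of $A$ by its transpose. Both operators therefore have norm at most $6P\Lambda$ between the weighted spaces, for all exponents in $[q',q]$. As $V\varphi_i=R(\cdot,x_i)$ and finite sequences are dense in $\ell$, this proves assertion 1, with unconditional convergence.

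The integral operator $G=A^*A-R$ consequently satisfies
$$\|G\|_{L_s^w\to L_s^w}\le37P^2\Lambda^2\qquad(q'\le s\le q). \tag{4.2}$$

**Step 3: smallness.** Since $\int R(y,x)R(x,z)\,d\mu(x)=R(y,z)$,
$$\nu G\nu^{-1}=\sum\mu_ia_{x_i}b_{x_i}^*-\int a_xb_x^*\,d\mu(x).$$
This is an off-diagonal corner of $2\Lambda^2\sum_n(\Theta_n-\bar\Theta_n)$. The opposite corner is $\nu^{-1}G\nu$. By (4.1), both have norm at most $7C_0\Lambda^2\sqrt\tau$. Stein–Weiss interpolation between the weights $\nu$ and $1/\nu$ gives
$$\|G\|_{L_2^w\to L_2^w}\le7C_0\Lambda^2\sqrt\tau. \tag{4.3}$$

For $p\in[P',P]$, write $1/p=\theta/2+(1-\theta)/s$ with $s\in\{q,q'\}$ and $\theta\in[0,1]$. Then $\theta\ge1/(P-1)$. By (4.2), (4.3) and the Riesz–Thorin theorem,
$$\|G\|_{L_p^w\to L_p^w}\le37C_0P^2\Lambda^2\tau^{1/(2P)}=\varepsilon.$$
Since $V(S-I)=GV$, assertion 2 follows.

**Step 4: the dual family.** The same Neumann series inverts $S$ on all the spaces $B$. So $\psi_i$ lies in all of them, including $\operatorname{Co}L_{p'}^{1/w}$. The operator $S$ is symmetric for the pairing of this space with $B$. Hence $\langle f,\psi_i\rangle=\mu_i\langle S^{-1}f,\varphi_i\rangle$. Assertion 3 now follows from assertion 1 and $f=S^{-1}Sf=SS^{-1}f$. ∎

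Under an additional decay condition, the Hilbert space case of Theorem C gives bounded density for general $Y$ as well.

**Corollary 4.** *Assume $F(\nu,Y)$ and $|R|m\le\kappa$. Let $\mathcal V$ be an admissible covering such that $M_{\mathcal V}$ and its transpose have finite $\mathcal B$-norm. Put $W(x,y)=\int M_{\mathcal V}(x,z)M_{\mathcal V}(y,z)\,d\mu(z)$, and suppose $\|\min(2W,\varepsilon\kappa)\|_{\mathcal B}<1$ for some $\varepsilon\in(0,1)$. Then every disjoint admissible covering $\mathcal U$ that refines $\mathcal V$ and satisfies (1.2), with $P=2$ and $\Lambda=\|R\|_{\mathcal A_m}$, has points $x_i\in U_i$ satisfying (Fr) and (At).*

*Proof.* Take the points from Theorem C. The kernel of $G$ is $\langle(S-I)\varphi_y,\varphi_x\rangle$, so its modulus is at most $\varepsilon\kappa$. It is also at most $2W$, because $W$ dominates the kernels of $A^*A$ and of $R=R^2$. Hence a Neumann series inverts $A^*A$ on $R(Y)$, $R(L_1^\nu)$ and $R(L_\infty^{1/\nu})$.

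The operator $A^*A$ is the discretization operator $U_\Phi$ of [KSU], with $\Phi_i=\chi_{U_i}$. The proof of [KSU, Theorem 2.48] uses its oscillation hypothesis only to obtain this invertibility and the boundedness of $M_{\mathcal U}$ and its transpose. Here that boundedness follows from $M_{\mathcal U}\le M_{\mathcal V}$. ∎

## 5. Proof of Theorem D

Let $\mathcal T$ be an infinite rooted tree. Let $\Omega_v$ be the set of children of $v$. Its size $N_v$ is finite, at least $b^2$, and tends to infinity with the depth of $v$. Let $X=\bigcup_v\Omega_v$, with the discrete topology and $\mu\{x\}=1/N_v$ for $x\in\Omega_v$.

In $\mathcal H=\ell_2(\mathcal T)$, let $\Pi_v$ be the orthogonal projection onto the mean-zero functions supported in $\Omega_v$. Put
$$\phi_x=e_v+b\,\Pi_ve_x\qquad(x\in\Omega_v).$$
Since $\sum_{x\in\Omega_v}\Pi_ve_x=0$,
$$\int\phi_x\phi_x^*\,d\mu=I+\sum_v\frac{b^2}{N_v}\Pi_v.$$
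The inverse square root of this operator is $J=I-\sum_vs_v\Pi_v$, with $0\le s_v\le1-2^{-1/2}<0.3$. The $\Pi_v$ act on disjoint blocks and have norm at most $2$ on each $\ell_p(\mathcal T)$. So $J$ is invertible on every $\ell_p$, $1\le p\le\infty$, and has norm at most $2$ there.

The family $\varphi_x=J\phi_x$ is a continuous Parseval frame with $\|\varphi_x\|_2^2\le2b^2$ and $\|\varphi_x\|_1\le6b$. With $g=Jf$,
$$Vf(x)=g(v)+b\Big(g(x)-\frac1{N_v}\sum_{y\in\Omega_v}g(y)\Big)\qquad(x\in\Omega_v). \tag{5.1}$$
Hence $\|Vf\|_{L_1}\le3\|g\|_1\le6\|f\|_1$. Taking $f=\varphi_y$ gives $\|R\|_{\mathcal A_1}\le36b$.

The reproducing formula gives $\|f\|_1\le6b\|Vf\|_{L_1}$. Thus $\mathcal H_1=\ell_1$ and $\mathcal H_\infty=\ell_\infty$. By interpolation, $\ell_p\subset\operatorname{Co}L_p$.

Now suppose $|Z\cap\Omega_v|\le n$ for all $v$. Choose $v_0$ so deep that $N_v\ge2n+2$ at $v_0$ and at all its descendants. Define $g$ as follows.

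- Put $g=0$ outside the set of strict descendants of $v_0$.
- On $\Omega_{v_0}$, give two points outside $Z$ the values $1$ and $-1$, and all other points the value $0$.
- Recursively, for each strict descendant $v$ of $v_0$, put $g=-g(v)/b$ on $Z\cap\Omega_v$. Put $g=g(v)/b$ on equally many other points of $\Omega_v$, and $g=0$ on the rest.

Then $g$ is bounded, nonzero, and has mean zero on every $\Omega_v$. By (5.1), the nonzero element $f=J^{-1}g\in\mathcal H_\infty$ satisfies $Vf|_Z=0$. Moreover,
$$\|g\|_p^p\le2\sum_{j\ge0}(2n\,b^{-p})^j.$$
So $f\in\operatorname{Co}L_p$ whenever $b^p>2n$.

Finally, $h=J^{-1}e_v$ satisfies $\|h\|_2^2\le2$ and $Vh=1$ on $\Omega_v$. A subfamily with Bessel bound $\beta$ therefore has at most $2\beta$ points in each $\Omega_v$. It is annihilated by a nonzero element of $\mathcal H_\infty$, so it is not complete in $\mathcal H_1$. ∎

If all $N_v$ are chosen divisible by $n$, each $\Omega_v$ splits into $n$ cells of measure $1/n$. The example thus also applies to the one-point-per-cell form of Theorem C, with arbitrarily small cells and fixed $\Lambda$ and $\kappa$.
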